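\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\le\leqslant
\let\ge\geqslant
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cK{\mathcal K}
\def\cI{\mathcal I}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\cD{\overline{\mathbb D}}
\def\PP{\mathbb P}
\def\eps{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Large deviations of Hastings--Levitov clusters\\ in the Hausdorff metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

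\begin{document}
\maketitle

\begin{abstract}
Berestycki, Guskov and Viklund proved a large deviation principle for the driving measure of the HL(0) model with slit particles, with the Loewner--Kufarev entropy as rate function. We strengthen it to a joint large deviation principle for the driving measure and the growing clusters, in the Hausdorff metric and for particles of arbitrary shape. In this metric the limiting clusters can have holes and are not determined by the driving measure. We show that every increasing family of continua, parametrized by capacity, costs exactly the entropy of its filling. We deduce large deviation principles for the final shape, including in the long time regime, and for the positions of the particles. We also prove that no such principle holds in the uniform or Skorokhod topology in time. Finally, we answer a question of the same authors by showing that an analytic Jordan curve can have arbitrarily many driving measures of minimal entropy.
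\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Hastings--Levitov model}

\subsubsection*{Particles and clusters}
Write $\D$ for the unit disc, $S^1=\partial\D$, $\Delta=\hat\C\smallsetminus\cD$, and $\overline D(z,r)$ for a closed disc. A \emph{continuum} is a compact connected set $B\subset\C$ with more than one point. Its \emph{filling} $\hat B$ is the union of $B$ and the bounded components of $\C\smallsetminus B$. Let $f_B:\Delta\to\hat\C\smallsetminus\hat B$ be the conformal map with $f_B(z)=\cp(B)z+O(1)$ at infinity, $\cp(B)>0$, and let $g_B=f_B^{-1}$. A \emph{hull} is a continuum $K$ with $0\in K=\hat K$. For a hull $K$, we have $\hat B=K$ if and only if $\partial K\subset B\subset K$. We denote by $\cK$ the space of non-empty compact subsets of $\C$ with the Hausdorff metric $d_H$.

For each $\eps\in(0,1)$ fix a hull $P_\eps$ such that
\begin{equation}\label{eq:particle}
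\cD\subsetneq P_\eps\subset\cD\cup\overline D(1,\eps).
\end{equation}
We assume nothing else about the particle $P_\eps\smallsetminus\cD$. Put $c=c(\eps)=\log\cp(P_\eps)$, so that $c>0$ and $c\to0$ as $\eps\to0$. For the slit $(1,1+\eps]$ one has $c\sim\eps^2/4$. Given independent uniform angles $\theta_1,\theta_2,\dots$, the HL(0) model \cite{HL} is defined by
\[
\varphi_k(z)=e^{i\theta_k}f_{P_\eps}(e^{-i\theta_k}z),\qquad
\Phi_n=\varphi_1\circ\dots\circ\varphi_n,\qquad
C_n=\hat\C\smallsetminus\Phi_n(\Delta).
\]
The cluster $C_n$ has capacity $e^{nc}$. We study the $\cK$-valued process
\[
X^\eps_t=C_{\lfloor t/c\rfloor},\qquad t\ge0.
\]

\subsubsection*{Driving measures and entropy}
Let $\cN_T$ be the set of measures $\rho=\rho_t(d\zeta)\,dt$ on $S^1\times[0,T]$, where the $\rho_t$ are probability measures, with the weak topology. Let $\cN_+$ be the analogous space on $S^1\times[0,\infty)$, with weak convergence on bounded time intervals. The Loewner--Kufarev equation
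\begin{equation}\label{eq:LK}
\partial_tf_t(z)=zf_t'(z)p_t(z),\qquad f_0(z)=z,\qquad
p_t(z)=\int\frac{z+\zeta}{z-\zeta}\,\rho_t(d\zeta),
\end{equation}
associates with $\rho$ conformal maps $f_t=f^\rho_t$ of $\Delta$ and increasing hulls $K_t^\rho=\hat\C\smallsetminus f_t(\Delta)$ of capacity $e^t$. The \emph{Loewner--Kufarev entropy} of $\rho$ is
\[
\cH(\rho)=\int h(\rho_t)\,dt,
\]
where $h\ge0$ denotes relative entropy with respect to $d\theta/2\pi$.

Fix a measure $\pi_\eps\in\cN_c$ with final hull $P_\eps$; one exists by Lemma~\ref{lem:particle}. Concatenating its rotations by $\theta_1,\theta_2,\dots$ gives a random measure $\mu_\eps\in\cN_+$ with $C_n=K^{\mu_\eps}_{nc}$.

\subsection{Large deviation principles}

\subsubsection*{Earlier work}
Berestycki, Guskov and Viklund \cite[Theorem 1.1]{BGV} proved that, for slit particles and every $T<\infty$, the measures $\mu_\eps$ satisfy a large deviation principle (LDP) in $\cN_T$ with rate $1/c$ and good rate function $\cH$. They deduced an LDP for $\Phi_n$, as $nc\to T$, in the Carath\'eodory topology \cite[Corollary 1.3]{BGV}. Its rate function is
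\[
\cH_T^*(K)=\min\{\cH(\rho):\rho\in\cN_T,\ K_T^\rho=K\}.
\]
Here and below $\min\varnothing=\infty$. An earlier result of the same type, for radial SLE$_\infty$, is due to Ang, Park and Wang \cite{APW}.

The Carath\'eodory topology records only the outer boundary of a limiting cluster. For instance, it does not distinguish a disc from a disc with a large cavity joined to the outside by a thin channel. The law of large numbers is known in a stronger sense: Norris and Turner \cite{NT} showed, for slits, discs and a class of similar particles, that $C_n$ is close to $e^{nc}\cD$ in the Hausdorff metric, and they located the individual particles. Our aim is to describe the large deviations in this geometric sense.

For SLE$_{0+}$, Peltola and Wang \cite{PW} passed from driving functions to the Hausdorff metric; see also \cite{Gus}. They used the continuity of the Loewner transform, in that metric, at drivers of finite energy. The corresponding property fails for measures of finite entropy, as Proposition~\ref{prop:holes} and Theorem~\ref{thm:main} show. So the results below are not contractions of the LDP for $\mu_\eps$.

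\subsubsection*{LDP for the growth process}
\begin{definition}
A \emph{growth driven by} $\rho\in\cN_+$ is an increasing family $A=(A_t)_{t\ge0}$ of continua containing $\cD$ such that $\hat A_t=K_t^\rho$ for all $t$.
\end{definition}

Every increasing family of continua with $A_0=\cD$ and $\cp(A_t)=e^t$ is a growth driven by a unique $\rho$. No continuity in $t$ is required. The following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:particle}. As $\eps\to0$, the pair $(\mu_\eps,X^\eps)$ satisfies an LDP in $\cN_+\times\cK^{[0,\infty)}$, with the product topology, with rate $1/c$ and good rate function
\[
\cI(\rho,A)=\begin{cases}\cH(\rho)&\text{if $A$ is a growth driven by $\rho$,}\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

Thus, once a region has been enclosed, it costs nothing more to leave it empty. It also costs nothing to fill any part of it at any later time, as long as the cluster stays connected.

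For slits, the first marginal of Theorem~\ref{thm:main} is the theorem of \cite{BGV}, which we use as an input. The main new point is the lower bound. It rests on a deterministic approximation result for Loewner chains, Proposition~\ref{prop:density}.

\begin{remark}
The closure of $\{(t,z):t\le T,\ z\in A_t\}$ depends continuously on the increasing family $A$. Hence the space-time cluster also satisfies an LDP in the Hausdorff metric.
\end{remark}

\subsubsection*{LDP for shapes}
For $0<T<\infty$ and a continuum $B\supset\cD$, set
\begin{equation}\label{eq:J}
J_T(B)=\min\{\cH(\rho):\rho\in\cN_T,\ \partial K^\rho_t\subset B\subset K_T^\rho\text{ for all }t\le T\}.
\end{equation}
A \emph{whole-plane chain} is an increasing family $(K_t)_{t\le0}$ of hulls with $\cp(K_t)=e^t$. For $S>0$ the maps $g_{K_{-S}}\circ f_{K_{u-S}}$, $0\le u\le S$, are driven by some $\rho^S\in\cN_S$. The entropy of the chain is $\sup_S\cH(\rho^S)$. For a continuum $B$, let $J_\infty(B)$ be the infimum of the entropies of whole-plane chains with $\partial K_t\subset B\subset K_0$ for all $t\le0$. We set $J_T$ and $J_\infty$ equal to $\infty$ on the rest of $\cK$.

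\begin{theorem}\label{thm:shape}
Let $n=n(\eps)$ satisfy $nc\to T\in(0,\infty]$.
\begin{enumerate}[(i)]
\item If $T<\infty$, then $C_n$ satisfies an LDP in $(\cK,d_H)$ with rate $1/c$ and good rate function $J_T$.
\item If $T=\infty$, then $e^{-nc}C_n$ satisfies an LDP in $(\cK,d_H)$ with rate $1/c$ and good rate function $J_\infty$.
\end{enumerate}
\end{theorem}

On hulls, $J_T$ equals $\cH^*_T$, and $J_\infty$ equals the whole-plane minimal entropy of \cite[Problem 5.1]{BGV} at capacity one. Part (ii) therefore identifies the latter as a rate function. There is no restriction on how fast $nc$ tends to infinity. For a fixed particle, the limit of $e^{-nc}C_n$ was studied in \cite{RZ}.

\subsubsection*{LDP for the positions of the particles}
Mark a point $\xi_\eps\in P_\eps\smallsetminus\cD$. Then $z_k=\Phi_{k-1}(e^{i\theta_k}\xi_\eps)$ is a point of the $k$th particle. Consider $\nu_\eps=c\sum_{k\ge1}\delta_{(z_k,kc)}$ in the space of Radon measures on $\C\times[0,\infty)$, with the vague topology. If $\cH(\rho)<\infty$, the radial limit $f_t^\rho(\zeta)$ exists for $\rho$-almost every $(\zeta,t)$. Let $\nu^\rho$ be the image of $\rho$ under $(\zeta,t)\mapsto(f^\rho_t(\zeta),t)$.

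\begin{proposition}\label{prop:positions}
The triple $(\mu_\eps,X^\eps,\nu_\eps)$ satisfies an LDP with rate $1/c$. The good rate function at $(\rho,A,\nu)$ equals $\cI(\rho,A)$ if $\cH(\rho)<\infty$ and $\nu=\nu^\rho$, and is infinite otherwise.
\end{proposition}

\subsubsection*{Stronger topologies in time}
It is natural to ask for a version of Theorem~\ref{thm:main} that is uniform in time. There is none.

\begin{theorem}\label{thm:nouniform}
Let $0<T<\infty$. In the Skorokhod $J_1$ topology, and in the uniform topology, the processes $(X^\eps_t)_{t\le T}$ do not satisfy an LDP with rate $1/c$ for any rate function.
\end{theorem}

\subsection{Shapes with holes}
The function $J_T$ is finite on many sets that are not hulls.

\begin{proposition}\label{prop:holes}
Let $0<T<\infty$. If $B\supset\cD$ has capacity $e^T$ and is the closure of a bounded $C^2$ domain, of any connectivity, then $J_T(B)<\infty$. The only zero of $J_T$ is $e^T\cD$. Consequently, for a closed disc $Q\subset\{1<|z|<e^T\}$ and $nc\to T$,
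\[
-\infty<\liminf_{\eps\to0}c\log\PP(C_n\cap Q=\varnothing)\le\limsup_{\eps\to0}c\log\PP(C_n\cap Q=\varnothing)<0.
\]
\end{proposition}

In particular, a disc with a round hole has positive and finite cost, although its exterior conformal map is the typical one.

\subsection{Driving measures of minimal entropy}
In \cite[Problem 1.4 and Section 1.4]{BGV} it is asked which measures attain the minimum $\cH_T^*(K)$, and whether the minimizer is unique. Uniqueness fails even for analytic shapes.

\begin{theorem}\label{thm:nonunique}
For every prime $m\ge5$ there is a hull $K\supset\cD$, bounded by an analytic Jordan curve, such that $\cH_T^*(K)$, with $T=\log\cp(K)$, is finite and is attained by at least $m$ different measures.
\end{theorem}

The hull has $m$-fold rotational symmetry, and no optimal growth shares this symmetry. We do not give a geometric characterization of all shapes of finite cost, which is the other part of \cite[Problem 1.4]{BGV}.

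\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about Loewner chains and proves a geometric bound on the entropy. Section~\ref{sec:approx} contains the approximation result. The LDPs are proved in Section~\ref{sec:ldp}. Proposition~\ref{prop:holes} and Theorem~\ref{thm:nouniform} are proved in Section~\ref{sec:holes}, and Theorem~\ref{thm:nonunique} in Section~\ref{sec:min}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loewner chains and Hausdorff limits}
We use the following standard facts. For the first two see \cite{Pom65}, \cite[Theorem 1.1 and Proposition 6.1]{MS} and the summary in \cite[Section 2]{APW}, after the inversion $z\mapsto1/z$. The third is the Carath\'eodory kernel theorem. It and the other classical results on univalent functions used below can be found in \cite{Pom75}.

\begin{enumerate}
\item[(L1)] The spaces $\cN_T$ and $\cN_+$ are compact and metrizable. Each increasing family of hulls with $K_0=\cD$ and $\cp(K_t)=e^t$ equals $(K^\rho_t)$ for exactly one $\rho$. The map $(\rho,t)\mapsto f_t^\rho$ is continuous for locally uniform convergence.
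\item[(L2)] For $z\in\Delta$, the inverse maps $g_t=f_t^{-1}$ satisfy $\partial_tg_t(z)=-g_t(z)p_t(g_t(z))$ until the time $\tau(z)$ at which $g_t(z)$ reaches $S^1$. Moreover $K_t^\rho=\cD\cup\{\tau\le t\}$.
\item[(L3)] If continua $B_k$ converge in $\cK$ to a continuum $B$, then $\cp(B_k)\to\cp(B)$, $f_{B_k}\to f_B$ locally uniformly on $\Delta$, and $g_{B_k}\to g_B$ locally uniformly off $\hat B$.
\end{enumerate}

Recall also that $\cH$ is lower semicontinuous, that every hull satisfies $K\subset\overline D(0,4\cp(K))$, that bounded subsets of $\cK$ are relatively compact, and that connectedness passes to limits in $\cK$. By (L1) and (L3),
\begin{equation}\label{eq:limit}
\rho_k\to\rho,\quad t_k\to t,\quad K^{\rho_k}_{t_k}\to B
\qquad\Longrightarrow\qquad \partial K_t^\rho\subset B\subset K_t^\rho .
\end{equation}

For a hull $L$ and a compact set $Y\supset\cD$, put
\[
L\star Y=L\cup f_L(Y\cap\Delta).
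\]
If $\sigma\in\cN_S$ and $\sigma\oplus\lambda$ denotes $\sigma$ followed by $\lambda$, then
\[
K^{\sigma\oplus\lambda}_{S+u}=K_S^\sigma\star K_u^\lambda,\qquad \cH(\sigma\oplus\lambda)=\cH(\sigma)+\cH(\lambda).
\]
By (L1), an increasing family of hulls that starts from $L$ and has continuously varying capacity can be reparametrized as $(L\star K_u^\lambda)$. We call $\lambda$ its driving measure.

\begin{definition}
A driving measure $\sigma$ is \emph{solid} if $K_t^\sigma=\D\cup\bigcup_{s\le t}\partial K_s^\sigma$ for all $t$ in its time interval.
\end{definition}

The uniform measure is solid. The map $f_L$ takes $\partial K_u^\lambda\cap\Delta$ onto $\partial(L\star K_u^\lambda)\smallsetminus L$. Hence solidity is preserved by concatenation and by deleting an initial time interval.

\begin{lemma}\label{lem:solid}
If $\sigma\in\cN_+$ is solid, $\rho_k\to\sigma$ and $t_k\to t$, then $K_{t_k}^{\rho_k}\to K_t^\sigma$ in $\cK$.
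\end{lemma}

\begin{proof}
Let $B$ be a subsequential limit. Then $\cD\subset B\subset K_t^\sigma$ by \eqref{eq:limit}. For $s\le t$, apply \eqref{eq:limit} to the times $\min(s,t_k)$ along a further subsequence. This gives $\partial K_s^\sigma\subset B$. Hence $B=K_t^\sigma$.
\end{proof}

\subsection{Green functions and a bound on the entropy}
Let $G_B=\log|g_B|$, extended by zero on $\hat B$. This function is continuous and subharmonic on $\C$.

\begin{lemma}\label{lem:green}
For any continua $B,B'$ and $z\in\C$,
\[
G_B(z)\le2\sqrt{\dist(z,B)/\cp(B)},
\]
and both $G_B(z)-G_{B'}(z)$ and $\log\cp(B')-\log\cp(B)$ are at most $\max_{B'}G_B$.
\end{lemma}

\begin{proof}
Let $z=f_B(w)$. The distortion bound $|f_B'(w)|\ge\cp(B)(1-|w|^{-2})$ and Koebe's one-quarter theorem give
\[
\frac{\dist(z,B)}{\cp(B)}\ge\frac{(|w|-1)^2}{4|w|}=\sinh^2\frac{G_B(z)}2\ge\frac{G_B(z)^2}4.
\]
For the second claim apply the maximum principle to $G_B$ on $\hat B'$, and to the bounded subharmonic function $G_B-G_{B'}$ off $\hat B'$. Then let $z\to\infty$.
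\end{proof}

The next lemma bounds the entropy of a family that grows only next to discs already contained in it. It requires no regularity of the boundary.

\begin{lemma}\label{lem:discs}
Let $(B_s)_{a\le s\le b}$ be an increasing family of continua containing $\cD$, and let $\Lambda>0$. Suppose that for $s<s'$ and each $z\in B_{s'}\smallsetminus B_s$ there is a disc $\overline D(x,r)\subset B_s$, $r>0$, at distance at most $\Lambda r(s'-s)$ from $z$. Then $\cp(B_s)$ is continuous, and the driving measure $\lambda$ of $(\hat B_s)$ satisfies
\[
\cH(\lambda)\le\delta\log\frac{\Lambda(b-a)}\delta,\qquad\text{where }\delta=\log\frac{\cp(B_b)}{\cp(B_a)}.
\]
The bound is read as zero if $\delta=0$.
\end{lemma}

\begin{proof}
Comparison with the Green function of the disc gives $G_{B_s}(z)\le\log(|z-x|/r)\le\Lambda(s'-s)$. By Lemma~\ref{lem:green}, the function $t(s)=\log(\cp(B_s)/\cp(B_a))$ is Lipschitz and
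\begin{equation}\label{eq:greenlip}
G_{B_s}-G_{B_{s'}}\le\Lambda(s'-s)\quad\text{on }\C.
\end{equation}
Let $v(u)=\min\{s:t(s)=u\}$ for $0\le u\le\delta$. This function is increasing, so it is differentiable almost everywhere and $\int_0^\delta v'\le b-a$.

Let $p_u$ be associated with $\lambda$ as in \eqref{eq:LK}. By (L2), for almost every $u$ and all $z\notin\hat B_{v(u)}$ in a fixed countable dense set,
\[
\re p_u(g_{B_{v(u)}}(z))=-\partial_uG_{B_{v(u)}}(z)\le\Lambda v'(u),
\]
where we used \eqref{eq:greenlip}. Hence $\re p_u\le\Lambda v'(u)$ on $\Delta$. Since $\re p_u$ is the Poisson integral of $\lambda_u$, this measure has a density at most $\Lambda v'(u)$ with respect to $d\theta/2\pi$. Thus $h(\lambda_u)\le\log(\Lambda v'(u))$. Integrate and apply Jensen's inequality.
\end{proof}

\section{Approximation by solid Loewner chains}\label{sec:approx}

\begin{proposition}\label{prop:density}
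Let $A$ be a growth driven by $\rho$, with $\cH(\rho)<\infty$. Let $O\subset\cN_+$ be an open neighbourhood of $\rho$, let $0<t_1<\dots<t_m$, and let $\eta\in(0,1)$. There is a solid $\sigma\in O$ such that
\[
\cH(\sigma)\le\cH(\rho)+\eta\qquad\text{and}\qquad d_H(K^\sigma_{t_j},A_{t_j})\le3\eta\quad(1\le j\le m).
\]
\end{proposition}

Smoothing $\rho$ gives a solid measure, but can fill the holes of $A$. We stop the chain just before a hole closes. In uniformizing coordinates the hole then lies near a single point of $S^1$, and we continue with a measure that avoids the trajectory of this point. The hole stays joined to the outside by a thin fjord, so we can later add material inside it at a vanishing cost.

\subsection{Keeping fjords open}
That a thin fjord is cheap was observed for the uniform measure in the ``Pac-Man'' example of \cite[Proposition 5.4]{BGV}. For a general measure the gap in the support has to move with the harmonic measure flow of \cite{JST}, which itself depends on the gap.

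\begin{lemma}\label{lem:fjord}
Let $\rho\in\cN_S$ and $\zeta_1,\dots,\zeta_N\in S^1$. There are solid measures $\lambda^l\to\rho$ in $\cN_S$ with $\limsup_l\cH(\lambda^l)\le\cH(\rho)$ such that no $\zeta_i$ lies in the closure of $K_S^{\lambda^l}\cap\Delta$.
\end{lemma}

\begin{proof}
Convolving each $\rho_t$ with a Poisson kernel approximates $\rho$ weakly and, by convexity, does not increase the entropy. So we may assume that $\rho_t=u_t(\theta)\,d\theta/2\pi$, where $u_t$ and each of its $\theta$-derivatives are bounded uniformly in $t$.

For small $a>0$, let $\chi:\mathbb R/2\pi\mathbb Z\to[0,1]$ be smooth, zero on $[-a,a]$ and one off $[-2a,2a]$. For $x\in\mathbb R^N$ put
\[
u_t^x(\theta)=\frac{u_t(\theta)}{Z_t(x)}\prod_{i=1}^N\chi(\theta-x_i),
\]
where $Z_t(x)$ normalizes the mean to one. Uniformly in $t$ and $x$, we have $Z_t(x)=1-O(a)$. Consider the system
\begin{equation}\label{eq:gaps}
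\dot x_j=\int_0^{2\pi}\cot\Big(\frac{x_j-\theta}2\Big)u_t^x(\theta)\,\frac{d\theta}{2\pi},\qquad e^{ix_j(0)}=\zeta_j,\qquad 1\le j\le N.
\end{equation}
The cutoff removes the singularity of the cotangent. The right side is therefore bounded, measurable in $t$ and uniformly Lipschitz in $x$, so there is a solution on $[0,S]$. Set $\lambda_t=u_t^{x(t)}d\theta/2\pi$. As $a\to0$ these densities stay bounded and converge to $u$ in $L^1$. Hence $\lambda\to\rho$ and $\cH(\lambda)\to\cH(\rho)$.

Now fix $a$, and let $p_t,f_t,g_t,\tau$ refer to $\lambda$. The Fourier coefficients of $\lambda_t$ are $O(|n|^{-3})$ uniformly in $t$. So the vector field $-wp_t(w)$ extends to $\{|w|\ge1\}$ and is Lipschitz there, uniformly in $t$.

To see that $\lambda$ is solid, let $z\in\Delta$ have $\tau=\tau(z)\le S$, and let $\zeta=\lim_{t\uparrow\tau}g_t(z)$. For $w\in\Delta$, the path $t\mapsto g_t(f_\tau(w))$ solves the same differential equation as $g_t(z)$ and has terminal value $w$. Gronwall's inequality gives $|f_\tau(w)-z|\le C|w-\zeta|$. Letting $w\to\zeta$ shows that $z\in\partial K^\lambda_\tau$.

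Finally, \eqref{eq:gaps} says that $e^{ix_j(t)}$ is an integral curve of the same vector field. If $z\in\Delta$ is close enough to $\zeta_j$, then $|g_t(z)-e^{ix_j(t)}|\le a/4$ for $t<\min(\tau(z),S)$. During this time $g_t(z)$ stays at distance at least $a/4$ from the support of $\lambda_t$. Therefore
\[
\partial_t\log|g_t(z)|=-\int\frac{|g_t(z)|^2-1}{|g_t(z)-\zeta|^2}\,\lambda_t(d\zeta)\ge-C_a\log|g_t(z)|.
\]
It follows that $\tau(z)>S$.
\end{proof}

\subsection{Preserving and filling holes}
For the rest of this section, fix $\rho\in\cN_+$ of finite entropy and write $K_t=K_t^\rho$.

An \emph{approximation at time $t$} is a sequence of solid measures $\sigma_k\in\cN_{T_k}$ such that
\[
T_k\to t,\qquad \sigma_k\to\rho|_{[0,t]}\ \text{weakly},\qquad \limsup_k\cH(\sigma_k)\le\cH(\rho|_{[0,t]}),
\]
and whose final hulls $L_k=K^{\sigma_k}_{T_k}$ converge in $\cK$. We call $B=\lim L_k$ its \emph{limit}. By \eqref{eq:limit}, $\hat B=K_t$.

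An \emph{extension} of $(\sigma_k)$ is an approximation of the form $(\sigma_{k(l)}\oplus\lambda_l)_l$ with $k(l)\to\infty$. Its limit contains $B$. An extension of an extension is again an extension.

\begin{lemma}\label{lem:grow}
Let an approximation at time $s$ have limit $B$, and let $t>s$. Let $U$ be an open set containing
\[
E=B\cup\overline{\textstyle\bigcup_{s\le u\le t}\partial K_u}.
\]
Then there is an extension at time $t$ whose limit is contained in $U$.
\end{lemma}

\begin{proof}
Cover the compact set $K_t\smallsetminus U$ by open discs $D_1,\dots,D_N$ disjoint from $E$. Every limit at time $t$ lies in $K_t$, so it suffices to find an extension whose limit misses these discs.

For $u\in[s,t]$, the disc $D_i$ misses $\partial K_u$, so it is either contained in $K_u$ or disjoint from it. By (L2), the set of $u\in[s,t]$ with $D_i\subset K_u$ is empty or is a closed interval $[\tau_i,t]$. Subdivide $[s,t]$ at the times $\tau_i$. By induction it is enough to treat one interval $[a,b]$ of the subdivision. We are thus given an approximation $(\sigma_k)$ at time $a$ whose limit misses every $D_i$, and we seek an extension at time $b$ with the same property. Each $D_i$ is either \emph{enclosed}, meaning $D_i\subset K_a$, or \emph{exposed}, meaning $D_i\cap K_u=\varnothing$ for all $u<b$.

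Each compact subset of $D_i$ lies outside the hull $L_k$ for large $k$, so $g_{L_k}$ is defined on it. If $D_i$ is exposed, then $g_{L_k}\to g_{K_a}$ locally uniformly on $D_i$, by (L3). If $D_i$ is enclosed, Lemma~\ref{lem:green} gives $\log|g_{L_k}|=G_{L_k}\to G_{K_a}=0$ there. By Montel's theorem and the open mapping theorem, we may pass to a subsequence along which $g_{L_k}$ converges on each enclosed $D_i$, locally uniformly, to a constant $\zeta_i\in S^1$.

Let $Q_i^l\subset D_i$ be closed discs increasing to $D_i$, and let $a<b_l<b$ with $b_l\to b$. Let $\rho^l\in\cN_{b_l-a}$ be the restriction of $\rho$ to $[a,b_l]$, shifted to start at time zero. Its final hull is $\cD\cup g_{K_a}(K_{b_l}\smallsetminus K_a)$, which misses $g_{K_a}(Q^l_i)$ for exposed $D_i$. By Lemma~\ref{lem:fjord} and \eqref{eq:limit}, there is a solid $\lambda_l\in\cN_{b_l-a}$, with final hull $M_l$, such that:
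\begin{itemize}
\item $\lambda_l$ is within $1/l$ of $\rho^l$ in the bounded Lipschitz metric, and $\cH(\lambda_l)\le\cH(\rho^l)+1/l$;
\item $M_l$ misses $g_{K_a}(Q_i^l)$ for each exposed $D_i$;
\item the closure of $M_l\cap\Delta$ misses $\zeta_i$ for each enclosed $D_i$.
\end{itemize}
Having fixed $\lambda_l$, choose $k(l)\ge l$ so large that the sets $g_{L_{k(l)}}(Q_i^l)\subset\Delta$ are defined and miss $M_l$ for all $i$. Then the final hull $L_{k(l)}\star M_l$ of $\sigma_{k(l)}\oplus\lambda_l$ misses every $Q_i^l$. Pass to a subsequence along which these hulls converge. This gives an extension at time $b$ whose limit misses every $D_i$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let an approximation at time $t$ have limit $B$, and let $z\in K_t$. There is an extension at the same time $t$ whose limit $B'$ satisfies
\[
z\in B'\subset B\cup\overline D(z,\dist(z,B)).
\]
\end{lemma}

\begin{proof}
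We may assume that $d=\dist(z,B)>0$. Since $\partial K_t\subset B$, we have $\overline D(z,d)\subset K_t$. Let $b_k$ be a point of $L_k$ nearest to $z$. Passing to a subsequence, assume that $0<|z-b_k|\le2d$ and that $b_k\to b$. Then $|z-b|=d$.

For $0\le s\le1$, let $Q_k(s)$ be the closed disc with diameter $[b_k,b_k+s(z-b_k)]$. It meets $L_k$ only at $b_k$. By Janiszewski's theorem, $L_k\cup Q_k(s)$ is a hull. These hulls increase continuously with $s$. Let $\lambda_k$ be their driving measure and $\delta_k$ its duration. Each point of $Q_k(s)\smallsetminus\{b_k\}$ lies on the boundary of $L_k\cup Q_k(s')$ for some $s'\le s$. So $\sigma_k\oplus\lambda_k$ is solid.

The final hulls converge to the union $B'$ of $B$ and the closed disc with diameter $[b,z]$. This set has the required properties. As $B\subset B'\subset K_t=\hat B$, its capacity is $e^t$, and hence $\delta_k\to0$.

It remains to show that $\cH(\lambda_k)\to0$. Let $\delta_{k,j}$ be the increase of log-capacity for $s\in[2^{-j-1},2^{-j}]$, $j\ge0$. Lemma~\ref{lem:green} gives
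\[
\delta_{k,j}\le\min\big(\delta_k,\,2\sqrt{2^{1-j}d}\,\big).
\]
The disc $Q_k(s)$ has radius $s|z-b_k|/2$, and $Q_k(s')$ lies within $(s'-s)|z-b_k|$ of it. So Lemma~\ref{lem:discs} applies on the $j$th interval with $\Lambda=2^{j+2}$. Consequently
\[
\cH(\lambda_k)\le\sum_{j\ge0}\delta_{k,j}\log\frac2{\delta_{k,j}}\le2\sum_{j\ge0}\sqrt{\delta_{k,j}},
\]
which tends to zero by dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:density}}
After shrinking $O$ and adding one more time to the list, we may assume that membership of $O$ depends only on the restriction to $[0,t_m]$. Let $U_j$ be the open $\eta$-neighbourhood of $A_{t_j}$, so that $U_1\subset\dots\subset U_m$.

$\mathbf{1^\circ}$. Choose $\delta>0$ so small that $t_j+2\delta<t_{j+1}$ for $j<m$ and the following hold:
\begin{enumerate}[(a)]
\item $\partial K_u$ lies within $\eta/2$ of $\partial K_{t_j}$ for $t_j\le u\le t_j+2\delta$;
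\item deleting the time interval $[0,\delta]$ from $\rho$ gives a measure in $O$;
\item $|f^\sigma_\delta(z)-z|\le\eta$ for all $\sigma\in\cN_+$ and $1+\eta\le|z|\le4e^{t_m}$.
\end{enumerate}
Condition (a) can be met because $K_u$ decreases to $K_{t_j}$ as $u\downarrow t_j$, while $\partial K_u$ misses the interior of $K_{t_j}$. Condition (b) follows from the weak continuity of time shifts, and (c) from (L1).

$\mathbf{2^\circ}$. Start with the trivial approximation at time zero, whose limit is $\cD$. For $j=1,\dots,m$ perform three steps.

First extend to time $t_j$ with limit in $U_j$. Lemma~\ref{lem:grow} allows this, because the current limit lies in $U_j$ and $\partial K_u\subset A_u\subset A_{t_j}$ for $u\le t_j$.

Next, since $A_{t_j}$ is a continuum, it contains an $\eta/2$-dense finite sequence $0=y_0,y_1,\dots,y_N$ with $|y_i-y_{i-1}|<\eta/2$. Apply Lemma~\ref{lem:fill} successively to $y_1,\dots,y_N$. At the $i$th application the limit already contains $y_{i-1}$, so the added set lies in $\overline D(y_i,\eta/2)\subset U_j$. We obtain an approximation at time $t_j$ whose limit $B_j\subset U_j$ contains every $y_i$.

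Finally, use (a) and Lemma~\ref{lem:grow} to extend to time $t_j+2\delta$ with limit $B_j'\subset U_j$.

$\mathbf{3^\circ}$. Let $(\sigma_k)$ be the last approximation constructed. For each $j$, its terms have initial segments with durations tending to $t_j$ and $t_j+2\delta$, whose final hulls tend to $B_j$ and $B_j'$. For large $k$, the hull at time $t_j+\delta$ lies between these two hulls. Hence
\begin{equation}\label{eq:shifted}
d_H(K_{t_j+\delta}^{\sigma_k},A_{t_j})\le\eta\qquad(1\le j\le m).
\end{equation}
Obtain $\sigma$ from $\sigma_k$ by deleting $[0,\delta]$ and appending the uniform measure at the end. It is solid. For large $k$ it lies in $O$, by (b), and $\cH(\sigma)\le\cH(\sigma_k)\le\cH(\rho)+\eta$.

With $L=K_\delta^{\sigma_k}$, we have $K^{\sigma_k}_{t_j+\delta}=L\star K^\sigma_{t_j}$. By (c), $f_L$ moves the points of $K^\sigma_{t_j}$ of modulus at least $1+\eta$ by at most $\eta$. The set $L\star\overline D(0,1+\eta)$ is bounded by the curve $f_L(\{|z|=1+\eta\})$, so it lies in $\overline D(0,1+2\eta)$. Both $K^\sigma_{t_j}$ and $L\star K^\sigma_{t_j}$ contain $\cD$, so their distance is at most $2\eta$. Together with \eqref{eq:shifted} this completes the proof. \qed

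\section{Proofs of the LDPs}\label{sec:ldp}

\subsection{General particles}
The next lemma uses Schwarz reflection and the Poisson representation, as do the basic particle estimates of \cite{NT}.

\begin{lemma}\label{lem:particle}
There is $\pi_\eps\in\cN_c$ with final hull $P_\eps$. For any such choice,
\begin{equation}\label{eq:conc}
\frac1c\int|\zeta-1|^2\,d\pi_\eps\longrightarrow0,
\end{equation}
and $\mu_\eps$ satisfies an LDP in $\cN_+$ with rate $1/c$ and rate function $\cH$.
\end{lemma}

\begin{proof}
Choose polygonal paths $\gamma_k$ starting at $0$ with $\cD\cup\gamma_k\to P_\eps$ in $\cK$. The fillings of $\cD\cup\gamma_k[0,s]$ have continuously varying capacity, and hence have a driving measure. By (L1) and (L3), a subsequential limit of these measures generates $P_\eps$.

Write $f_{P_\eps}(z)=e^cz+b+O(1/z)$. The bounded harmonic function $\log|f_{P_\eps}(z)/z|$ on $\Delta$ has boundary values $u\ge0$. Expanding its Poisson representation at infinity gives
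\[
c=\int u(e^{i\theta})\frac{d\theta}{2\pi},\qquad e^{-c}b=2\int e^{i\theta}u(e^{i\theta})\frac{d\theta}{2\pi}.
\]
By reflection in $S^1$, the map $g_{P_\eps}$ extends holomorphically to $\C\smallsetminus\overline D(1,\eps)$, where its modulus is at most $\max(1,|z|)$. It tends to the identity on $\Delta$, and so locally uniformly on $\C\smallsetminus\{1\}$ by Vitali's theorem. The function $u$ vanishes on $g_{P_\eps}(S^1\smallsetminus\overline D(1,\eps))$, hence outside an arc shrinking to $1$. Therefore $b/2c\to1$. On the other hand, the constant terms in \eqref{eq:LK} give $b=2\int e^t\zeta\,d\pi_\eps$. Thus $c^{-1}\int\zeta\,d\pi_\eps\to1$, which implies \eqref{eq:conc}.

Let $\mu_\eps'$ be the driving measure for slits of log-capacity $c$, with the same angles $\theta_k$. By \eqref{eq:conc}, on each $[0,T]$ the bounded Lipschitz distance between $\mu_\eps$ and $\mu_\eps'$ tends to zero, uniformly in the angles. So \cite[Theorem 1.1]{BGV} and exponential equivalence give the LDP for $\mu_\eps$ in every $\cN_T$. The Dawson--G\"artner theorem gives it in $\cN_+$; see \cite[Theorems 4.2.13 and 4.6.1]{DZ}.
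\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that random elements $Z_\eps$ take values in a fixed compact subset of a Hausdorff space. To prove an LDP with rate function $I$, it suffices to check two local bounds at every point $x$:
\begin{enumerate}[(i)]
\item for each real $a<I(x)$, some open $W\ni x$ satisfies $\limsup c\log\PP(Z_\eps\in W)\le-a$;
\item every open $W\ni x$ satisfies $\liminf c\log\PP(Z_\eps\in W)\ge-I(x)$.
\end{enumerate}
Indeed, the upper bound for closed sets then follows by taking a finite cover. Together, (i) and (ii) also show that $I$ is lower semicontinuous and infinite off the compact set, so it is good.

We prove the theorem more generally for $X_t^\eps=C_{n_\eps(t)}$, where $n_\eps$ is any non-decreasing function with values in $\{0,1,\dots\}$ and
\begin{equation}\label{eq:clock}
\sup_{t\ge0}|cn_\eps(t)-t|\to0.
\end{equation}
Each $C_n$ is a Borel function of the angles, being the decreasing limit of $\C\smallsetminus\Phi_n(\{|z|>r\})$ as $r\downarrow1$. Since $X^\eps$ is a continuous function of the sequence $(C_n)$, the pair $(\mu_\eps,X^\eps)$ is Borel measurable. For small $\eps$ we have $X^\eps_t\subset\overline D(0,4e^{t+1})$ for all $t$, so the pair takes values in a fixed compact set.

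$\mathbf{1^\circ}$. \emph{Upper bound.} If $A$ is a growth driven by $\rho$, then (i) follows from Lemma~\ref{lem:particle} and the lower semicontinuity of $\cH$.

Suppose next that every neighbourhood of a point $(\rho,A)$ contains possible values of $(\mu_\eps,X^\eps)$ for arbitrarily small $\eps$. Given $s\le t$, there is then a sequence of realizations, with $\eps\to0$, along which $(\mu_\eps,X_s^\eps,X_t^\eps)\to(\rho,A_s,A_t)$. It follows that $\cD\subset A_s\subset A_t$ and that $A_t$ is connected. By \eqref{eq:limit}, $\hat A_t=K_t^\rho$. So $A$ is a growth driven by $\rho$. Every other point therefore has a neighbourhood of probability zero for small $\eps$, and (i) holds there too.

$\mathbf{2^\circ}$. \emph{Lower bound.} Let $\cI(\rho,A)<\infty$. Each neighbourhood of $(\rho,A)$ contains one of the form
\[
W=O\times\{A':d_H(A'_{t_j},A_{t_j})<4\eta\text{ for }0\le j\le m\},
\]
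with $0=t_0<t_1<\dots<t_m$ and $\eta$ as small as we wish. Take $\sigma$ from Proposition~\ref{prop:density}, and note that $K^\sigma_0=A_0$. By Lemma~\ref{lem:solid} and \eqref{eq:clock}, there is an open set $O'$ with $\sigma\in O'\subset O$ such that, for small $\eps$, the event $\mu_\eps\in O'$ implies $(\mu_\eps,X^\eps)\in W$. Lemma~\ref{lem:particle} gives
\[
\liminf_{\eps\to0}c\log\PP\big((\mu_\eps,X^\eps)\in W\big)\ge-\cH(\sigma)\ge-\cH(\rho)-\eta.
\]
Letting $\eta\to0$ proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:shape}}
$\mathbf{1^\circ}$. Let $T<\infty$. Apply the preceding proof with $n_\eps(t)=\max(0,n+\lfloor(t-T)/c\rfloor)$, so that $X^\eps_T=C_n$. By the contraction principle, $C_n$ satisfies an LDP with good rate function
\[
B\mapsto\min\{\cH(\rho):A\text{ is a growth driven by }\rho,\ A_T=B\}.
\]
For any such growth, the restriction of $\rho$ to $[0,T]$ is admissible in \eqref{eq:J}.

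Conversely, let $B\supset\cD$ be a continuum and let $\rho$ be admissible in \eqref{eq:J}. Extend $\rho$ by the uniform measure, and put
\begin{equation}\label{eq:growthB}
A_t=B\cap K_t^\rho\quad(t\le T),\qquad A_t=B\cup(K_t^\rho\smallsetminus K_T^\rho)\quad(t>T).
\end{equation}
These sets are compact and increasing, and $\partial K^\rho_t\subset A_t\subset K_t^\rho$. For $t>T$ they are connected, because $K_t^\rho\smallsetminus K_T^\rho$ is connected and its closure meets $B$. Let $t\le T$ and suppose that $A_t$ splits into two disjoint compact sets. One of them misses the connected set $\partial K_t^\rho$, so it lies in the interior of $K_t^\rho$. It is then open and closed in $B$, and hence empty. Thus $A$ is a growth driven by $\rho$ with $A_T=B$. This proves (i).

$\mathbf{2^\circ}$. Let $T=\infty$. For a hull $L$, the maximum principle gives $|f_L(z)-\cp(L)z|\le5\cp(L)$ on $\Delta$. Hence, for compact $Y\supset\cD$,
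\begin{equation}\label{eq:seed}
d_H(L\star Y,\cp(L)Y)\le5\cp(L).
\end{equation}
Fix an integer $S\ge1$ and put $k=\lfloor S/c\rfloor$. Then $C_n=C_{n-k}\star C_k'$, where $C'_k$ is the cluster built from the last $k$ angles. By \eqref{eq:seed}, $d_H(e^{-nc}C_n,e^{-S}C_k')\le6e^{-S}$ for small $\eps$. Part (i) and the theorem on exponentially good approximations \cite[Theorem 4.2.16]{DZ} give a weak LDP for $e^{-nc}C_n$ with rate function
\[
J(B)=\sup_{\eta>0}\ \liminf_{S\to\infty}\ \inf\{J_S(Y):d_H(e^{-S}Y,B)<\eta\}.
\]
These clusters lie in $\overline D(0,4)$, so the LDP is full and $J$ is good. It remains to show that $J=J_\infty$.

$\mathbf{3^\circ}$. Let $B$ be a continuum and $(K_t)$ a whole-plane chain with $\partial K_t\subset B\subset K_0$ for all $t$. Then $0\in B$. Put $L=K_{-S}$ and $Y=\cD\cup g_L(B\smallsetminus L)$. The compact set $Y$ is connected, since $f_L$ maps any open and closed subset of $Y$ missing $\cD$ to a proper open and closed subset of $B$. The measure $\rho^S$ is admissible for $Y$ in \eqref{eq:J}, so $J_S(Y)\le\cH(\rho^S)$. Moreover $L\star Y=B\cup L$, so $d_H(e^{-S}Y,B)\le9e^{-S}$ by \eqref{eq:seed}. Hence $J\le J_\infty$.

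Conversely, let $J(B)<a<\infty$. There are $S_k\to\infty$ and continua $Y_k$ with $e^{-S_k}Y_k\to B$ and $J_{S_k}(Y_k)\le a$. Let $\rho_k$ attain $J_{S_k}(Y_k)$, and put $K_t^k=e^{-S_k}K^{\rho_k}_{t+S_k}$ for $-S_k\le t\le0$. Pass to a subsequence along which, for every integer $S$, the hulls $K^k_{-S}$ and the driving measures on $[-S,0]$ converge. By (L1) and (L3), the maps $f_{K_t^k}$ converge to those of a whole-plane chain $(K_t)$. By lower semicontinuity its entropy is at most $a$. Applying (L3) to $e^{-S_k}Y_k$ gives $\hat B=K_0$. Applying it to subsequential limits of the continua $\partial K_t^k\subset e^{-S_k}Y_k$ gives $\partial K_t\subset B$. So $J_\infty(B)\le a$. \qed

\subsection{Proof of Proposition~\ref{prop:positions}}
The measures $\nu_\eps$ lie in a fixed vaguely compact set. In view of Theorem~\ref{thm:main}, the local bounds (i) and (ii) for the triple follow from this claim. Let $\cH(\rho)<\infty$, let $\psi$ be a Lipschitz function with compact support in $\C\times[0,T]$, and let $\delta,M>0$. Then $\rho$ has a neighbourhood $O$ such that
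\begin{equation}\label{eq:super}
\limsup_{\eps\to0}c\log\PP\big(\mu_\eps\in O,\ |\nu_\eps(\psi)-\nu^\rho(\psi)|>4\delta\big)\le-M.
\end{equation}

For $1<r<2$, the functional $\Psi_r(\sigma)=\int\psi(f_t^\sigma(r\zeta),t)\,d\sigma$ is continuous on $\cN_+$, by (L1). By dominated convergence, $\Psi_r(\rho)\to\nu^\rho(\psi)$ as $r\downarrow1$. For fixed $r$, (L1) and \eqref{eq:conc} give, uniformly in the angles,
\begin{equation}\label{eq:Psi}
c\sum_k\psi(\Phi_{k-1}(re^{i\theta_k}),kc)=\Psi_r(\mu_\eps)+o(1).
\end{equation}
Put $Y_k=|\psi(z_k,kc)-\psi(\Phi_{k-1}(re^{i\theta_k}),kc)|$. These variables are bounded and vanish for $kc>T$. For a hull $L$ and $|x|,|y|>1$, Parseval's identity, the area theorem and the bound $|x^{-j}-y^{-j}|^2\le2j|x-y|$ give
\[
\int|f_L(xe^{i\theta})-f_L(ye^{i\theta})|^2\frac{d\theta}{2\pi}\le\cp(L)^2\big(|x-y|^2+2|x-y|\big).
\]
So the conditional mean of $Y_k$ given $\theta_1,\dots,\theta_{k-1}$ is $O(\sqrt{r-1+\eps})$. For $\beta>0$, that of $e^{\beta Y_k}$ is therefore at most $1+C_\beta\sqrt{r-1+\eps}$. Markov's inequality yields
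\[
c\log\PP\Big(c\sum_kY_k>\delta\Big)\le-\beta\delta+TC_\beta\sqrt{r-1+\eps}.
\]
Take $\beta=(M+1)/\delta$. Choose $r$ so that $TC_\beta\sqrt{r-1}<1$ and $|\Psi_r(\rho)-\nu^\rho(\psi)|<\delta$. By \eqref{eq:Psi}, the claim \eqref{eq:super} holds with $O=\{\sigma:|\Psi_r(\sigma)-\Psi_r(\rho)|<\delta\}$. \qed

\section{Holes and jumps of finite entropy growths}\label{sec:holes}

\subsection{Proof of Proposition~\ref{prop:holes}}
Since $\partial B$ is $C^2$, for small $w\in(0,1)$ the set $\Gamma=\{x:\overline D(x,w)\subset B\}$ is the closure of a connected $C^1$ domain, and the discs $\overline D(x,w)$, $x\in\Gamma$, cover $B$. Let $\Gamma_s$ be the set of points joined to $0$ by a path in $\Gamma$ of length at most $s$. Then $\Gamma_b=\Gamma$ for some $b<\infty$. The continua
\[
B_s=\cD\cup\bigcup_{x\in\Gamma_s}\overline D(x,w),\qquad0\le s\le b,
\]
increase from $\cD$ to $B$ and satisfy the hypothesis of Lemma~\ref{lem:discs} with $\Lambda=1/w$. So their fillings are driven by a measure of finite entropy. It is admissible in \eqref{eq:J}, because $\partial\hat B_s\subset B_s\subset B$. Thus $J_T(B)<\infty$.

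Only the uniform measure has entropy zero, and it is admissible only for $e^T\cD$. This identifies the zero of $J_T$.

The set $\{B\in\cK:B\cap Q=\varnothing\}$ is open. It contains $e^T\cD$ with an open disc slightly larger than $Q$ removed, and its closure does not contain $e^T\cD$. The last assertion now follows from Theorem~\ref{thm:shape} and the goodness of $J_T$. \qed

\subsection{Proof of Theorem~\ref{thm:nouniform}}
Let $D$ be an open disc with closure in $\{1<|z|<e^{T/3}\}$, and let $D'$ be the concentric disc of half the radius. By Proposition~\ref{prop:holes} and \eqref{eq:growthB}, there is a growth $A$, driven by some $\rho$ of finite entropy, with $A_t=e^t\cD\smallsetminus D$ for $t\ge T/3$. Put $u=2T/3$ and redefine
\[
A_u=e^u\cD\smallsetminus D',\qquad A_t=e^t\cD\quad(t>u).
\]
This is still a growth driven by $\rho$, and the sets $A_{u-}$, $A_u$ and $A_{u+}$ are distinct.

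For large $l$, let $O_l$ be the set of paths within $1/l$ of $A$ at the three times $u-1/l$, $u$ and $u+1/l$. By Theorem~\ref{thm:main} there are $\eps_l\downarrow0$ with
\begin{equation}\label{eq:jump}
c(\eps_l)\log\PP(X^{\eps_l}\in O_l)\ge-\cH(\rho)-1.
\end{equation}
Let $F_l$ be the Skorokhod closure of the set of possible paths of $X^{\eps_l}$ that lie in $O_l$, and let $F=\bigcup_lF_l$.

If $x_i\to x$ in the Skorokhod topology and $u_i\to u$, then every limit point of $x_i(u_i)$ is $x(u-)$ or $x(u)$. So no sequence $x_i\in O_{l_i}$ with $l_i\to\infty$ can converge, since it would give three distinct limit points. It follows that $F$ is closed.

Along a path in $F$, the capacity takes only finitely many values. Along any Skorokhod limit of possible paths of $X^\eps$ with $\eps\to0$, it equals $e^t$. Hence each $x\in F$ has a neighbourhood that $X^\eps$ avoids for all small $\eps$. If an LDP held, its lower bound would force the rate function to be infinite on $F$. Its upper bound would then give $c\log\PP(X^\eps\in F)\to-\infty$, contradicting \eqref{eq:jump}. The uniform topology is finer, so the same set $F$ and the same neighbourhoods give a contradiction there. \qed

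\section{Non-uniqueness of entropy minimizers}\label{sec:min}
We prove Theorem~\ref{thm:nonunique}. The hull will have $m$ long arms, each joined to the disc by a neck of small width. Growth inside a neck is expensive. If one arm is completed first, it screens the other necks, which then take very little capacity time. A symmetric growth cannot make this saving.

\subsection{The shape}
Let $\ell(r)=\log\frac{(r+1)^2}{4r}$, the log-capacity of $\cD\cup[1,r]$. As $R\downarrow1$ we have $\ell(R^m)/\ell(R)\to m^2>4m$. So we can fix first $R\in(1,2)$, then $R'\in(R,2)$, and then $Y>2$ such that
\begin{equation}\label{eq:constants}
a:=\ell(R)+2\sqrt{2(R'-R)}+\frac{7m}{\sqrt Y}<\frac{s_0}4,\qquad\text{where }s_0=\frac{\ell(R^m)}m.
\end{equation}
From now on $w>0$ is small, and $O(1)$ denotes a quantity bounded as $w\to0$. With $\omega=e^{2\pi i/m}$, put
\[
\varrho(x)=\max\Big(w,\frac{x-R}m\Big),\qquad E_y=\bigcup_{0\le x\le y}\overline D(x,\varrho(x)),\qquad L=\cD\cup\bigcup_{j=1}^m\omega^jE_Y.
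\]
The intersection of $E_Y$ with a circle $\{|z|=r\}$, $r>1$, is empty or is an arc centred at $r$ and contained in $\{|\arg z|<\pi/m\}$. So every point outside $L$ can be joined to infinity by a circular arc followed by a ray. Thus $L$ is a hull.

Let $\Sigma=\cD\cup\bigcup_j\omega^j[0,R]$. This is the preimage of $\cD\cup[1,R^m]$ under $z\mapsto z^m$, so $\log\cp(\Sigma)=s_0$. The discs with $\varrho(x)>w$ miss $\overline D(0,R)$, so $L\cap\overline D(0,R)$ lies within $w$ of $\Sigma$. Define $K=\{G_L\le\gamma\}$, with $\gamma>0$ so small that
\begin{equation}\label{eq:necks}
K\cap\overline D(0,R)\text{ lies within $2w$ of }\Sigma.
\end{equation}
The hull $K$ is bounded by an analytic Jordan curve, and $\omega K=K$. Let $T=\log\cp(K)$.

\subsection{Growing one arm at a time}
\begin{lemma}\label{lem:asym}
We have $\cH^*_T(K)\le a\log(1/w)+O(1)$.
\end{lemma}

\begin{proof}
For $j=1,\dots,m$ in turn, add the sets $\omega^jE_y$, with $y$ running from $0$ to $Y$. Then pass from $L$ to $K$ with the uniform measure, at no cost. For $y<y'$, the set $E_{y'}\smallsetminus E_y$ lies within $2(y'-y)$ of $\overline D(y,\varrho(y))$. Apply Lemma~\ref{lem:discs} with $\Lambda=2/w$ on $[0,R']$ and with $\Lambda=2m/(R'-R)$ on $[R',Y]$. Since $\delta\log(C/\delta)\le C$, the total entropy is at most
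\[
(\delta_1+\dots+\delta_m)\log(1/w)+O(1),
\]
where $\delta_j$ is the increase of log-capacity while $y\in[0,R']$ in the $j$th arm.

For $w\le R'-R$, the set $E_{R'}$ lies within $2(R'-R)$ of $[0,R]$. Lemma~\ref{lem:green} gives $\delta_1\le\ell(R)+2\sqrt{2(R'-R)}$. Once the first arm is complete, the hull has capacity at least $Y/4$. As $E_{R'}\subset\overline D(0,3)$, the same lemma gives $\delta_j\le2\sqrt{12/Y}<7/\sqrt Y$ for $j\ge2$. So $\sum_j\delta_j\le a$.
\end{proof}

\subsection{Symmetric growth}
\begin{lemma}\label{lem:sym}
If $\rho\in\cN_T$ generates $K$ and is invariant under rotation by $\omega$, then
\[
\cH(\rho)\ge\frac{s_0-\sqrt w}4\log\frac1w-2^{m+2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, the outer radius of $K^\rho_t$ is continuous in $t$. Let $s$ be the first time it equals $R$. By \eqref{eq:necks} and Lemma~\ref{lem:green}, $s\le s_0+2\sqrt{2w}$. Choose $z$ with $R<|z|<2$, so close to $K_s^\rho$ that $\ell(|g_s(z)|^m)\le\sqrt w$. For $t\le s$ write $g_t(z)^m=r_te^{i\alpha_t}$, so that $1<r_t<2^m$. Put
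\[
q_t(\theta)=\sin^2\frac{m\theta-\alpha_t}2.
\]
Averaging the kernel in \eqref{eq:LK} over the rotations gives $p_t(x)=\int\frac{x^m+\zeta^m}{x^m-\zeta^m}\,\rho_t(d\zeta)$. Since $r\ell'(r)=(r-1)/(r+1)$, it follows from (L2) that
\[
-\frac1m\frac d{dt}\ell(r_t)=\int\frac{(r_t-1)^2}{(r_t-1)^2+4r_tq_t}\,d\rho_t.
\]
One minus the integrand is at least $4r_tq_t/(r_t+1)^2\ge2^{-m}q_t$. Integrating in time,
\begin{equation}\label{eq:deficit}
0\le2^{-m}\int_0^s\!\!\int q_t\,d\rho_t\,dt\le s-\frac{\ell(r_0)-\ell(r_s)}m\le s-s_0+\sqrt w\le4\sqrt w.
\end{equation}
In particular $s\ge s_0-\sqrt w$.

For $\beta>0$, the bound $\sin^2(x/2)\ge x^2/\pi^2$ on $[-\pi,\pi]$ gives $\int e^{-\beta q_t}d\theta/2\pi\le\beta^{-1/2}$. The variational inequality for relative entropy therefore yields
\[
h(\rho_t)\ge-\beta\int q_t\,d\rho_t+\tfrac12\log\beta.
\]
Take $\beta=w^{-1/2}$, integrate over $[0,s]$, and use \eqref{eq:deficit}.
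\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
By Lemma~\ref{lem:asym}, $\cH^*_T(K)$ is finite. It is attained, by (L1) and lower semicontinuity. For small $w$, Lemmas~\ref{lem:asym} and~\ref{lem:sym} and \eqref{eq:constants} show that no minimizer is invariant under rotation by $\omega$. Since $\omega K=K$, the rotations of a minimizer by powers of $\omega$ are minimizers. As $m$ is prime, these $m$ measures are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APW} M.~Ang, M.~Park and Y.~Wang. Large deviations of radial SLE$_\infty$. \emph{Electron. J. Probab.} 25 (2020), 1--13.

\bibitem{BGV} N.~Berestycki, V.~Guskov and F.~Viklund. Loewner--Kufarev entropy and large deviations of the Hastings--Levitov model. arXiv:2512.02855, 2025.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

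\bibitem{Gus} V.~Guskov. A large deviation principle for the Schramm--Loewner evolution in the uniform topology. \emph{Ann. Fenn. Math.} 48 (2023), 389--410.

\bibitem{HL} M.~B.~Hastings and L.~S.~Levitov. Laplacian growth as one-dimensional turbulence. \emph{Physica D} 116 (1998), 244--252.

\bibitem{JST} F.~Johansson Viklund, A.~Sola and A.~Turner. Scaling limits of anisotropic Hastings--Levitov clusters. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 235--257.

\bibitem{MS} J.~Miller and S.~Sheffield. Quantum Loewner evolution. \emph{Duke Math. J.} 165 (2016), 3241--3378.

\bibitem{NT} J.~Norris and A.~Turner. Hastings--Levitov aggregation in the small-particle limit. \emph{Comm. Math. Phys.} 316 (2012), 809--841.

\bibitem{PW} E.~Peltola and Y.~Wang. Large deviations of multichordal SLE$_{0+}$, real rational functions, and zeta-regularized determinants of Laplacians. \emph{J. Eur. Math. Soc.} 26 (2024), 469--535.

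\bibitem{Pom65} Ch.~Pommerenke. \"Uber die Subordination analytischer Funktionen. \emph{J. Reine Angew. Math.} 218 (1965), 159--173.

\bibitem{Pom75} Ch.~Pommerenke. \emph{Univalent Functions}. Vandenhoeck \& Ruprecht, 1975.

\bibitem{RZ} S.~Rohde and M.~Zinsmeister. Some remarks on Laplacian growth. \emph{Topology Appl.} 152 (2005), 26--43.

\end{thebibliography}
\end{document}
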